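\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{nota}{Notations}
\newtheorem{rems}{Remarks}

\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\sc On the index of the endomorphisms of the first Weyl algebra, and the Dixmier Conjecture in prime index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

{\small {\bf Abstract:} The Dixmier Conjecture for the first Weyl algebra $A_1$ over $\CC$ says that every endomorphism of $A_1$ is an automorphism. The index of an endomorphism is the dimension of the skew field of fractions of $A_1$ over the skew field generated by the image. We prove that the index of a non-surjective endomorphism is a composite number. More precisely, if the degrees of the images of the two generators have ratio $a/b$ in lowest terms, with $1<a<b$, then the index is a proper multiple of $a$. To prove this we show that an endomorphism extends to a family which is rational in the Planck constant. The Stokes data of this family impose a topological condition on the plane curves attached to the classical limit. A descent then shows that this condition fails for the curves that would prevent $a$ from dividing the index.}

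\section{Introduction}

Adjamagbo and van den Essen \cite{AE} proved that the Jacobian, Poisson and Dixmier Conjectures are equivalent when each is taken in all dimensions. Their theorem extended those of Tsuchimoto \cite{Ts} and of Belov-Kanel and Kontsevich \cite{BK}. In 2026 all three conjectures turned out to be false. Alp\"oge refuted the Jacobian Conjecture in dimension three (see \cite{Gao}), and Long \cite{Lo} refuted the Poisson Conjecture for two canonical pairs. Non-surjective endomorphisms of the second Weyl algebra were found by Kiselev, Maeda and Petkov, and by Kuptsov and Khapilov (see \cite{KK}).

The smallest cases remain: the Jacobian Conjecture in the plane, and the question that Dixmier \cite{Di} actually asked, about $A_1=\CC\langle x,\partial\rangle$ with $[\partial,x]=1$. Proofs have been announced in \cite{Ch} and \cite{Zh} respectively. We do not use them, and like \cite{KF} and \cite{KK} we treat both questions as open.

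Let $\phi$ be an endomorphism of $A_1$, and put $P=\phi(\partial)$ and $Q=\phi(x)$. The \emph{index} of $\phi$ is the right dimension of $\Frac A_1$ over $\Frac\phi(A_1)$. Modulo a large prime it is the degree of the field extension induced on the centers, which is the quantity used in \cite{AE} to state the conjectures in positive characteristic. We prove in Theorem \ref{main} that \emph{if $\deg P/\deg Q=a/b$ in lowest terms and $1<a<b$, then the index is a multiple of $a$ and is at least $2a$.} It follows that \emph{no endomorphism of $A_1$ has prime index.} This falls short of the whole conjecture, since composite indices are not excluded.

Earlier work on a possible counterexample restricts the degrees and the Newton polygons of $P$ and $Q$; see \cite{Jo} and \cite{GGV}. For plane maps with jacobian one, particular small values of the geometric degree have been excluded; see for instance \cite{Or} and \cite{Zo}. Apart from the announcements above, we know of no result excluding infinitely many values of the index.

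The proof has two independent parts. Sections 2, 3 and 4 concern commutative polynomials. To a plane curve $(p(\sigma),q(\sigma))$ we attach its front $(p,\int q\,dp)$. We call the curve \emph{tight} when no cusp of the front becomes commutative in the fundamental group of the complement. Tightness survives deformation and rescaling, and it forbids singular points of the parametrization. We deduce that certain symmetric Davenport--Stothers pairs are never tight. Section 5 shows that an endomorphism of $A_1$ produces tight curves. Section 6 joins the two parts by counting poles.

Several ideas are borrowed. The analysis of the roots by discs is Moh's \cite{Moh}. The times of a curve and Lemma \ref{times} come from the dispersionless string equation \cite{Kr}, and the isomonodromic reading of $[P,Q]=1$ is Moore's \cite{Moo}. The use of $p$-curvature as a classical limit comes from \cite{Ts}, \cite{BK} and \cite{Ko}, and uniqueness arguments based on it appear in \cite{Do} and \cite{KF}. The closest earlier obstruction is due to Kanel-Belov and Fedorov \cite{KF}. They show by a residue computation that operators of orders two and three with algebraic coefficients cannot have commutator one. Lemma \ref{tight}(2) is a topological counterpart of that fact.

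\section{Polynomial curves and their times}

\begin{nota}\leavevmode
\begin{enumerate}
\item A \emph{curve} is a pair $\Gamma=(p,q)$ of polynomials in $\sigma$ of degrees $m,n\geq2$. We put $\mu=m+n$, and a prime denotes $d/d\sigma$. The curve is \emph{immersed} if $p'$ and $q'$ have no common root. It is \emph{normalized} if $p=\sigma^m+O(\sigma^{m-2})$. Over $\CC$ an affine change of $\sigma$ normalizes any curve, and we make this change without comment.

\item For a normalized curve put $z=p^{1/m}=\sigma+O(\sigma^{-1})$. Let $S$ be the primitive of $qp'$ whose expansion $S=\sum_{l\leq\mu}t_lz^l$ has $t_0=0$. The numbers $t_1,\dots,t_\mu$ are the \emph{times} of $\Gamma$. They are regular functions on the variety $\mathcal P$ of normalized curves of degrees $(m,n)$, which is smooth of dimension $\mu$.

\item The \emph{front} of $\Gamma$ is the image of $\sigma\mapsto(p(\sigma),S(\sigma))$ in the plane with coordinates $(\lambda,S)$. Its slope is $q$.

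\item $\Gamma$ is \emph{primitive} if for each $m$-th root of unity $\omega\neq1$ there is an $l\geq1$ with $t_l\neq0$ and $\omega^l\neq1$. The largest such $l$, as a function of $\omega$, is the \emph{type} of $\Gamma$. It is the degree in $z$ of $S(z)-S(\omega z)$. So the front of a primitive curve has $m$ distinct sheets over $|\lambda|\geq R$ for $R$ large, and $R$ can be chosen locally uniformly in a family of constant type. A curve with $t_1\neq0$ is primitive.

\item $\Gamma$ is a \emph{Davenport--Stothers pair} (see \cite{St}) if $np'q-mpq'$ is a nonzero constant. Then $p$ and $q$ are coprime and $\Gamma$ is immersed. Moreover $(q/z^n)'$ has degree exactly $-\mu$, so the nonzero times are $t_\mu$ and $t_1$.
\end{enumerate}
\end{nota}

\begin{lem}\label{times}
Let the ground field have characteristic $0$ or larger than $\mu$.
\begin{enumerate}
\item The map $(t_1,\dots,t_\mu)$ on $\mathcal P$ is \'etale at every immersed curve.
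\item For a derivation $\delta$ of the field of coefficients, the following are equivalent:
\begin{enumerate}
\item $\delta t_1=1$ and $\delta t_l=0$ for $l\geq2$;
\item $\delta S-q\,\delta p=\sigma$;
\item $p'\,\delta q-q'\,\delta p=1$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
For any derivation or tangent vector $\delta$, the polynomial $\delta S-q\,\delta p$ has the expansion $\sum(\delta t_l)z^l$ and the derivative $p'\delta q-q'\delta p$. Since $t_0=0$ and $\sigma=z+O(z^{-1})$, this gives (2).

If $\delta$ kills all the times, this polynomial is zero, so $p'\delta q=q'\delta p$. If $\Gamma$ is immersed, then $p'$ divides $\delta p$, whose degree is at most $m-2$. So $\delta p=\delta q=0$, which gives (1).
\end{proof}

\begin{nota}
Let $\FF$ be the field of Puiseux series in $\xi$ that are algebraic over $\CC(\xi)$, with the valuation $v(\xi)=1$. A \emph{germ} is a normalized curve over $\FF$ whose times $t_2,\dots,t_\mu$ are complex constants and for which $t_1=s_0+\xi^e$, with $s_0\in\CC$ and $e\in\ZZ\setminus\{0\}$.

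Given a germ, a center $\sigma_0\in\FF$, a constant $p_0\in\CC$ and $r\in\QQ$, we write
\begin{align*}
p(\sigma_0+\xi^ry)-p_0&=\xi^{u(r)}\bigl(\hat p_r(y)+o(1)\bigr),\\
q(\sigma_0+\xi^ry)&=\xi^{w(r)}\bigl(\hat q_r(y)+o(1)\bigr),
\end{align*}
with nonzero \emph{leading forms} $\hat p_r,\hat q_r\in\CC[y]$. The functions $u$ and $w$ are concave, nondecreasing and piecewise linear. Their left slopes at $r$ are $\deg\hat p_r$ and $\deg\hat q_r$. For $r\ll0$ they equal $mr$ and $nr$.
\end{nota}

\begin{lem}\label{forms}
For any germ, center and constant:
\begin{enumerate}
\item We have $u(r)+w(r)\leq r+e$ for all $r$.
\item The ratio $w/u$ is constant on any interval where this inequality is strict and $u\neq0$.
\item Suppose that $r_1$ is the smallest value giving equality and that $u(r_1)\neq0$. Let $\hat m,\hat n$ be the degrees of the leading forms $\hat p,\hat q$ at $r_1$. Then $\hat m\geq1$, $\hat n/\hat m=w(r_1)/u(r_1)$, and $\hat n\hat p'\hat q-\hat m\hat p\hat q'$ is a nonzero constant.
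\end{enumerate}
\end{lem}

\begin{proof}
In the variables $(\xi,y)$, Lemma \ref{times}(2) reads $p_y\,\xi q_\xi-q_y\,\xi p_\xi=e\,\xi^{r+e}$. The left side is
$$\xi^{u+w}\bigl(w\,\hat p_r'\hat q_r-u\,\hat p_r\hat q_r'+o(1)\bigr).$$
This gives (1). It also shows that $w\hat p_r'\hat q_r-u\hat p_r\hat q_r'$ equals $e$ in case of equality and $0$ otherwise.

For all but finitely many $r$ the leading forms are monomials. The vanishing then reads $w\,du/dr=u\,dw/dr$, which gives (2).

Just to the left of $r_1$ we have $w=\kappa u$ with $\kappa$ constant, so $\hat n=\kappa\hat m$. The two forms are not both constant, since $e\neq0$. This gives (3).
\end{proof}

\section{Tight curves}

\begin{de}
Let $W$ be a closed bidisc in $\CC^2$.
\begin{enumerate}
\item A front, or a finite union of fronts of holomorphic arcs, is \emph{generic} in $W$ if its only singularities there are \emph{nodes} and \emph{cusps}. A node is a transversal crossing of two smooth sheets. A cusp comes from a single point with $p'=0$, $p''\neq0$ and $q'\neq0$.
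\item A cusp of a generic front $\Phi$ is \emph{tight} in $W$ if its local fundamental group has non-commutative image in $\pi_1(W\setminus\Phi)$. It then stays tight in every smaller bidisc around it.
\end{enumerate}
\end{de}

\begin{rems}\label{isotopy}\leavevmode
\begin{enumerate}
\item Consider a holomorphic family of such fronts, parametrized by a connected manifold, all smooth along the boundary of $W$ and transverse to it. Nodes and cusps persist under small deformations of $(p,q)$. The generic members form the complement of a closed analytic subset, so they form a connected set. By Thom's isotopy lemma they are all isotopic in $W$.

\item Let $\Gamma$ be primitive. Take $W=\{|\lambda|\leq R,\ |S|\leq R'\}$, with $R$ as in Notations 1(4) and $R'$ so large that the front misses $|S|=R'$. Let $\mathcal B$ be a small ball around $\Gamma$ in the space of pairs $(\tilde p,\tilde q)$ with $\deg\tilde p=m$ and $\deg\tilde q\leq L$, where $L$ is large. Then $\mathcal B$ contains pairs whose front is generic in $W$. Indeed, fix $\tilde p$ with simple critical points. A tangency or a triple point imposes two independent linear conditions on $\tilde q$, and the position of the points involved depends on one parameter. A degenerate cusp, or a cusp on another sheet, imposes one condition and has finitely many possible positions.
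\end{enumerate}
\end{rems}

\begin{de}
A primitive curve $\Gamma$ is \emph{tight} if all cusps of the generic members of $\mathcal B$ are tight in $W$.
\end{de}

By Remarks \ref{isotopy}(1), it is enough to test one generic member. The condition does not depend on $R$, $R'$ and $L$ large and $\mathcal B$ small. It is unchanged by an affine change of $\sigma$ and by scaling $p$ and $q$.

\begin{lem}\label{tight}\leavevmode
\begin{enumerate}
\item In a connected family of primitive curves of constant degrees and type, either all members are tight or none is.
\item A tight curve is immersed.
\item The degrees of a tight Davenport--Stothers pair are not coprime.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Nearby members can use the same $W$, and they lie in the same ball $\mathcal B$. So tightness is locally constant.

(2) Suppose that $p'(\sigma_0)=q'(\sigma_0)=0$. Keeping these two equations, we can move inside $\mathcal B$ so that $p''(\sigma_0)\neq0$, so that $(p''q'''-p'''q'')(\sigma_0)\neq0$, and so that no other sheet of the front passes through the image of $\sigma_0$. A small bidisc $W_0$ around this image then contains just two sheets $S_1$ and $S_2$, and $(S_1-S_2)^2$ has a zero of order $5$ in $\lambda$.

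For a nearby generic member of $\mathcal B$, this zero splits into one of order $3$, which is a cusp, and one of order $2$, which is a node. The braid group on two strands is commutative. So the Zariski--van Kampen theorem presents the group of the complement in $W_0$ by two generators $g,h$ with the relations $ghg=hgh$ and $gh=hg$. This group is commutative, so the cusp is not tight.

(3) The rescaling
\begin{equation}\label{scale}
(p,q)\longmapsto\bigl(\eta^{-m}p(\eta\sigma),\ \eta^{-n}q(\eta\sigma)\bigr)
\end{equation}
multiplies $t_l$ by $\eta^{l-\mu}$. As $\eta\to\infty$ the curve tends to $(\sigma^m,c\sigma^n)$, which is not immersed. If $m$ and $n$ are coprime, all these curves, including the limit, have the constant type $\mu$. So (1) and (2) show that they are not tight.
\end{proof}

The next lemma shows that tightness passes to leading forms. The point is that the other sheets of the front cannot follow the part that we magnify.

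\begin{lem}[on rescaling]\label{zoom}
Let a germ be tight for all small $\xi>0$. Suppose that $u(r)+w(r)=r+e$ and that $(\hat p_r,\hat q_r)$ is a Davenport--Stothers pair. Then this pair is tight.
\end{lem}

\begin{proof}
We omit $r$ from the notation and put
$$\Lambda=\xi^{-u}(p-p_0),\qquad Y=\xi^{-w}q,\qquad\Sigma=\xi^{-u-w}\bigl(S-S(\sigma_0)\bigr).$$
Let $\Phi_\xi$ be the front in the coordinates $(\Lambda,\Sigma)$. Its slope is $Y$. The part of $\Phi_\xi$ where $y$ is bounded converges to the front $\hat\Phi$ of $(\hat p,\hat q)$.

(1) \emph{Points at which $\Lambda$, $Y$ and $\Sigma$ stay bounded as $\xi\to0$ have bounded $y$.} By the curve selection lemma it is enough to consider a point $\sigma_1\in\FF$. By Lemma \ref{times}(2), the total derivative along any point of $\FF$ satisfies $dS=\sigma\,dt_1+q\,dp$. The operator $\xi\,d/d\xi$ does not lower valuations. Hence
$$\xi\frac{d}{d\xi}\bigl(S(\sigma_1)-S(\sigma_0)\bigr)=e\,\xi^e(\sigma_1-\sigma_0)+O(\xi^{u+w}).$$
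The left side is $O(\xi^{u+w})$ as well. Since $u+w=r+e$, we get $\sigma_1-\sigma_0=O(\xi^r)$.

(2) The curves $\Phi_\xi$ converge to the plane curve defined by the leading term in $\xi$ of their equation. Near a general point of a non-vertical component of this limit, the sheets of $\Phi_\xi$ are graphs of bounded functions of $\Lambda$. Their slopes are bounded by Cauchy's estimate. By (1), the limit therefore consists of $\hat\Phi$, with multiplicity one, and of finitely many vertical lines $\Lambda=c_i$.

(3) Choose $R$ for $(\hat p,\hat q)$ as in Notations 1(4). Then choose $c>R+1+\max|c_i|$ and $R_1>R+c+2$. Let $W=\{|\Lambda|\leq R_1,\ |\Sigma|\leq R_2\}$, with $R_2$ large and general.

Fix a small $\xi$ and replace the curve by a very close one with generic front. All its cusps in $W$ are tight in $W$. By (2), its front in $W$ is a union $\Phi_1\cup\Phi_2$, where $\Phi_1$ is close to $\hat\Phi$ and $\Phi_2$ is close to the vertical lines.

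Let $(\tilde p,\tilde q)$ be a generic pair very close to $(\hat p,\hat q)$. For $|\tau|<2$ and $|c'|<c+1$, let $\Phi_{\tau,c'}$ be the front of the arc
$$y\longmapsto(1-\tau)\bigl(\Lambda(y),Y(y)\bigr)+\tau\bigl(\tilde p(y),\tilde q(y)\bigr)+(c',0).$$
Here $y$ ranges over a large fixed disc, and the primitive vanishes at $y=0$. Over $|\Lambda|=R_1$ these fronts have distinct sheets, and $\Phi_2$ is absent. They do not reach $|\Sigma|=R_2$. So Remarks \ref{isotopy}(1) applies to the family $\Phi_{\tau,c'}\cup\Phi_2$.

The member at $(0,0)$ is $\Phi_1\cup\Phi_2$. Hence the cusps are tight in $W$ for a generic parameter close to $(1,c)$. For such a parameter, the part $|\Lambda-c|\leq R$ of $W$ misses $\Phi_2$. The front in this part is a small deformation of a translate of the front of $(\tilde p,\tilde q)$. Its cusps are tight in this smaller bidisc, so $(\hat p,\hat q)$ is tight.
\end{proof}

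\section{Symmetric Davenport--Stothers pairs}

\begin{thm}[on symmetric pairs]\label{sym}
Let $\zeta\neq1$ be a root of unity. No tight Davenport--Stothers pair satisfies
$$\deg p<\deg q,\qquad p(\zeta\sigma)=p(\sigma),\qquad q(\zeta\sigma)=\zeta q(\sigma).$$
\end{thm}

\begin{proof}
Take such a pair $\Gamma$ with $m$ minimal. We deform it, let it degenerate, and find a smaller one near $\sigma=0$. Symmetry gives $p'(0)=q(0)=0$, so $p(0)\neq0$.

(1) \emph{The deformation.} By Lemma \ref{times}(1), for small $\tau$ there is a unique curve near $\Gamma$ with $t_n=\tau$ and with the other times unchanged. By uniqueness it has the same symmetry, because $\zeta^n=\zeta$. Since $n\equiv\mu\pmod m$, it has the same type as $\Gamma$, so it is tight.

Rescale it by \eqref{scale} with $\eta^m=\tau$. We get a branch of symmetric tight curves with
\begin{equation}\label{family}
S=t_\mu z^\mu+z^n+sz+O(z^{-1}).
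\end{equation}
Along this branch $s\to\infty$ and $|p(0)|$ grows like $|s|^{m/(\mu-1)}$. The branch lies on an irreducible algebraic curve in $\mathcal P$, all of whose points are symmetric and satisfy \eqref{family}. Let $\mathcal C$ be its smooth projective model.

(2) \emph{The coefficients of $p$ and $q$ have no pole at a point of $\mathcal C$ where $s=s_0\in\CC^*$.} It is enough to treat $p$, because $q$ is the polynomial part of the derivative of \eqref{family} with respect to $p$. Use the non-archimedean absolute value at this point, and suppose that the largest root of $p$ has absolute value $\varrho>1$.

Put $\|\sum f_i\sigma^i\|=\sup|f_i|\varrho^i$ on Laurent series in $\sigma^{-1}$. After rescaling $\sigma$, a nonzero series of finite norm has a leading form in $\CC((\sigma^{-1}))$, and leading forms multiply. We have $\|z\|=\varrho$ and $\sigma=z+\sum_{l\geq1}c_lz^{-l}$ with $|c_l|\leq\varrho^{l+1}$.

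Lemma \ref{times}(2) gives $dt_{-l}=c_l\,ds$. So $t_{-l}$ is a complex constant plus a term of absolute value at most $|s-s_0|\varrho^{l+1}$. Therefore
\begin{equation}\label{estimate}
\|S-t_\mu z^\mu-z^n-sz\|<\varrho=\|sz\|.
\end{equation}
In particular $t_\mu^mp^\mu/S^m$ is at distance less than $1$ from $1$. By the binomial series,
$$t_\mu z^\mu=S\cdot(t_\mu^mp^\mu/S^m)^{1/m}$$
is a limit of rational functions whose denominators are powers of $S$. Likewise $z^n=z^\mu/p$ is a limit of rational functions. By \eqref{estimate}, the leading form of $z$ is then a rational function. So the leading form of $p$ is the $m$-th power of a linear polynomial. It must be $\sigma^m$, since $p$ is normalized. This contradicts the choice of $\varrho$.

(3) \emph{The value $p(0)$.} By (2), the connected curve $\mathcal C^\circ=s^{-1}(\CC^*)$ parametrizes primitive curves of constant type. By Lemma \ref{tight} they are all tight, hence immersed. By Lemma \ref{times}(1), the finite map $s:\mathcal C^\circ\to\CC^*$ is unramified. So $\mathcal C^\circ=\CC^*$, with a coordinate $\xi$ such that $s=\xi^e$ and $e\geq1$.

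At $\sigma=0$, Lemma \ref{times}(2) gives $q'(0)\,dp(0)/ds=-1$. Thus $dp(0)/ds$ is a unit of $\CC[\xi,\xi^{-1}]$, that is, a monomial. With the growth found in (1), this gives
$$p(0)=p_0+c\,\xi^\rho,\qquad p_0\in\CC,\quad c\neq0,\quad\rho=\frac{em}{\mu-1}.$$

(4) \emph{The limit $\xi\to0$.} Apply Lemma \ref{forms} with the center $0$ and the constant $p_0$. For large $r$ we have $u=\rho$ and $w=r+v(q'(0))=r+e-\rho$. So there is a smallest $r_1$ with $u+w=r+e$. The function $u$ has a unique zero $r_0$, and $r_0\geq0$ because $u\leq mr$.

For $r\leq\min(r_0,r_1)$, Lemma \ref{forms}(2) gives $w=(n/m)u$. Hence
$$u+w\leq\min(0,\mu r)\leq r<r+e.$$
It follows that $r_1>r_0$. On $(r_0,r_1]$ we have $w=\kappa u$ with $\kappa$ constant. Since $0<u(r_1)\leq\rho$, we obtain
$$1+\kappa=\frac{r_1+e}{u(r_1)}>\frac e\rho=\frac{\mu-1}m,\qquad\text{so}\qquad\kappa>\frac{n-1}m\geq1.$$

The leading forms $(\hat p,\hat q)$ at $r_1$ inherit the symmetry. By Lemma \ref{forms}(3), $\hat p$ is not constant, so $\hat m\geq2$, and $\hat n=\kappa\hat m>\hat m$. They form a Davenport--Stothers pair, which is tight by Lemma \ref{zoom}. Minimality gives $\hat m=m$. Then $n-1<\hat n\leq n$ gives $\hat n=n$.

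(5) So $u=mr$ and $w=nr$ for all $r\leq r_1$. As $r_1>0$, the curve tends to $(p_0+\sigma^m,\ c'\sigma^n)$ when $\xi\to0$. For this limit $S=t_\mu(z^m-p_0)^{\mu/m}$, up to a constant. Its time $t_n$ is $1$, so $p_0\neq0$. Then
$$t_{n-m}=t_\mu\binom{\mu/m}{2}p_0^2\neq0.$$
But $n-m\geq1$, and \eqref{family} with $s=0$ says that $t_{n-m}=0$. This is a contradiction.
\end{proof}

\section{Endomorphisms of the first Weyl algebra and their classical limits}

\begin{nota}\label{weyl}\leavevmode
\begin{enumerate}
\item We identify an endomorphism $\phi$ with the pair $(P,Q)$, so that $[P,Q]=1$. The degree of an operator is its total degree in $x$ and $\partial$. We call $\phi$ \emph{normalized} if $P=\partial^m+(\text{order}\leq m-2)$ and $Q=c\,\partial^n+(\text{order}<n)$, with $c\in\CC^*$ and $m,n\geq2$.

\item A statement holds \emph{for almost all reductions} if the data are defined over a finitely generated ring $\mathcal R\subset\CC$ such that the statement holds over the algebraic closure $k$ of each finite residue field of $\mathcal R$. We write $\ell$ for the characteristic of $k$, which we may suppose large.

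\item A pair $F=(p,q)$ in $\CC[x,\sigma]$ is the \emph{classical limit} of $\phi$ if, for almost all reductions,
$$P^\ell=\sum p_{ij}^\ell\,x^{\ell i}\partial^{\ell j},\qquad\text{where }p=\sum p_{ij}x^i\sigma^j,$$
and likewise for $Q$ and $q$. It is unique if it exists, and then $\deg p=\deg P$ and $\deg q=\deg Q$.

\item We have $(x+f(\partial))^\ell=x^\ell+f(\partial)^\ell$ for $\ell>\deg f+1$. So the substitution $x\mapsto x+f(\partial)$ in $(P,Q)$ acts on the classical limit by $x\mapsto x+f(\sigma)$. The same holds for $\partial\mapsto\partial+f(x)$, and hence for linear symplectic substitutions.
\end{enumerate}
\end{nota}

\begin{rems}\label{cited}
We use the following two known results on irregular connections.
\begin{enumerate}
\item \emph{Scaling of the irregular values.} An algebraic flat connection on $\CC^2$ becomes a good meromorphic flat bundle on a surface $X$ obtained from $\PP^1\times\PP^1$ by blowing up points at infinity \cite{Ke}, \cite{M1}. Let $\Delta\subset\CC^*$ be a small disc around $1$, with coordinate $T$. A good meromorphic flat bundle on $X\times\{1\}$ extends to one on $X\times\Delta$, with poles only at infinity, whose irregular values are the original ones multiplied by $T$ \cite[\S4]{M2}, \cite[Ch.~4]{M1}.

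\item \emph{Stokes data as pseudo-reflections.} Let $\partial_T\Psi=C(T)\Psi$ be a system of rank $m$, with $C$ holomorphic at $T=\infty$. Suppose that $C(\infty)$ has distinct eigenvalues $S_1,\dots,S_m$, and that $1$ is not an eigenvalue of the monodromy at $\infty$. Let $H$ be the space of solutions for large positive $T$. Through the Laplace transform, the Stokes data define a representation of $\pi_1(\CC\setminus\{S_1,\dots,S_m\})$ on $H$, the base point being at infinity in a fixed direction. The elements of a geometric basis of meridians act by pseudo-reflections $R_i$, and the $m$ lines $\operatorname{Im}(R_i-1)$ span $H$. This representation is locally constant in an integrable deformation in which the $S_i$ stay distinct. See \cite{BJL}, \cite{Bo} and \cite{DHMS}.
\end{enumerate}
\end{rems}

\begin{thm}[on the dependence on the Planck constant]\label{planck}
Let $\phi$ be normalized, and put $\hbar=1/T$.
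\begin{enumerate}
\item $\phi$ has a classical limit $F=(p,q)$. It is a normalized curve over $\CC[x]$ of degrees $(m,n)$, and $p_\sigma q_x-q_\sigma p_x=1$.
\item There is an integrable system of rank $m$,
$$\partial_\lambda\Psi=TM\Psi,\qquad\partial_T\Psi=C\Psi,$$
where $M$ and $C$ have entries in $\CC(x,\hbar)[\lambda]$ and no pole along $\hbar=0$. At $\hbar=0$, the eigenvalues of $C$ are the values of $S$ at the roots of $p-\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) \emph{The connection.} Let $\lambda$ and $\nabla_\lambda$ act on $A_1$ by right multiplication by $P$ and $Q$. Then $A_1$ is a free $\CC[x,\lambda]$-module with basis $1,\dots,\partial^{m-1}$. With left multiplication by $\partial$, it is a flat connection on $\CC^2$.

Over $\CC(x)$, its completion at $\lambda=\infty$ is $\CC(x)((\partial^{-1}))$. Let $z$ act by right multiplication by $Z=P^{1/m}$. We have $[Z,Q]=Z^{1-m}/m$. So the completion is a connection of rank one over $\CC(x)((z^{-1}))$. On the generator $1$, the operator $\partial$ acts by $z+O(z^{-1})$, and $\nabla_\lambda$ acts by a series
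\begin{equation}\label{g}
g=\sum_{l=1}^\mu\frac lm\,t_l\,z^{l-m}+O(z^{-m}).
\end{equation}
Flatness shows that $t_2,\dots,t_\mu$ and $t_1-x$ are constants.

(2) \emph{Its deformation.} Apply Remarks \ref{cited}(1). By relative GAGA, the resulting family is algebraic over the ring $\mathcal O$ of holomorphic germs at $T=1$. Let $K$ be the localization of $\mathcal O[x]$ at the prime $(T-1)$. It is a discrete valuation ring with residue field $\CC(x)$. We obtain a projective $K[\lambda]$-module $E$ with commuting operators $\partial$, $\nabla_\lambda$ and $\nabla_T$.

The $m$ irregular values at $\lambda=\infty$ are the conjugates of $T\sum t_lz^l$, and they are distinct. So the completion $\hat E$ again has rank one over $K((z^{-1}))$. On a generator $\varepsilon$ lifting $1$, the operator $\hbar\partial$ acts by $z+O(1)$, and $\hbar\nabla_\lambda$ acts by a series of the form \eqref{g} with the same $t_l$.

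The lattice $\hat E_-=z^{-1}K[[z^{-1}]]\varepsilon$ extends $E$ to a vector bundle on $\PP^1_K$. At $T=1$ this bundle has no cohomology, by (1). So it has none over $K$, which means that $\hat E=E\oplus\hat E_-$. Hence $E$ contains a unique element $\psi\in\varepsilon+\hat E_-$. Since $\partial$ raises the degree in $z$ by one, $E$ is free over $K[\partial]$ on $\psi$.

Write $\lambda\psi=P_\hbar\psi$ and $\hbar\nabla_\lambda\psi=Q_\hbar\psi$, with
$$P_\hbar=\sum_{i\leq m}p_i(\hbar\partial)^i,\qquad Q_\hbar=\sum_{i\leq n}q_i(\hbar\partial)^i,\qquad p_i,q_i\in K.$$
Then $[P_\hbar,Q_\hbar]=\hbar$, $p_m=1$ and $q_n=c$, and at $T=1$ we recover $(P,Q)$. After a substitution $\partial\mapsto\partial+f$, with $f\in K$ vanishing at $T=1$, we may also suppose that $p_{m-1}=0$.

(3) \emph{Reduction modulo $\ell$.} Write the $p_i$ and $q_i$ as reduced fractions in $x$ with monic denominators. Their coefficients and $T$ generate the function field of a complex variety $V$. After shrinking $V$, it is smooth, and a point of $V$ is determined by its triple $(T,P_\hbar,Q_\hbar)$. We spread out $V$ so that it is smooth over $\ZZ$, so that $V_k$ is irreducible for all reductions, and so that the same holds for points of $V(k)$.

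Fix a point of $V(k)$ and put $D=k(x)[\partial]$. This is an Azumaya algebra of rank $\ell^2$ over its center $k(x^\ell)[\partial^\ell]$. The $\ell^2$ monomials $P_\hbar^iQ_\hbar^j$ with $i,j<\ell$ are linearly independent over the centralizer of $P_\hbar$ and $Q_\hbar$. So this centralizer is the center, and we can write
\begin{equation}\label{powers}
P_\hbar^\ell=\sum\bar p_i^{\,\ell}(\hbar\partial)^{\ell i},\qquad Q_\hbar^\ell=\sum\bar q_i^{\,\ell}(\hbar\partial)^{\ell i},\qquad\bar p_i,\bar q_i\in k(x).
\end{equation}
Let $\bar\Gamma=(\sum\bar p_i\sigma^i,\sum\bar q_i\sigma^i)$.

The point lifts to the Witt vectors of length two. There $[P_\hbar^\ell,Q_\hbar^\ell]$ and $[(\hbar\partial)^\ell,x^\ell]$ both equal $\ell!\,\hbar^\ell$. As in \cite{BK}, it follows that $\bar\Gamma$ has jacobian one in $(\sigma,x)$. So $\bar\Gamma$ is immersed.

Now apply Jacobson's formula $(\delta+g)^\ell=\delta^\ell+g^\ell+\delta^{\ell-1}(g)$ to the rank one connection attached to $(P_\hbar,Q_\hbar)$ as in (1). It gives
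$$(\hbar\partial)^\ell=z^\ell+O(z^{-1}),\qquad Q_\hbar^\ell=g^\ell+O(z^{\mu-m\ell}).$$
For $\ell>\mu$, this says that $\bar\Gamma$ is normalized and has the times $t_1,\dots,t_\mu$ of \eqref{g}.

These times do not depend on the point of $V(k)$. By Lemma \ref{times}(1), only finitely many immersed curves over $k(x)$ have these times. Since $V_k$ is irreducible, \emph{$\bar\Gamma$ is the same at all points of $V(k)$.}

(4) \emph{Rationality in $\hbar$.} Take two points of $V(k)$ with the same $T$. By (3), the two homomorphisms $A_1(k)\to D$ given by $(P_\hbar,TQ_\hbar)$ agree on the center. Each identifies $D$ with the base change of $A_1(k)$ to the center of $D$, because both are Azumaya algebras of the same rank. So they differ by an automorphism of $D$ over its center.

This automorphism is inner, since the center is a principal ideal domain. The units of $D$ are the $f\in k(x)^*$, and conjugation by $f$ sends $\partial$ to $\partial+f'/f$. The condition $p_{m-1}=0$ forces $f'=0$. So the two points coincide.

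Thus $T$ is injective on $V(k)$ for almost all reductions. It follows that $\CC(V)=\CC(T)$, that is, $p_i,q_i\in\CC(x,\hbar)$.

(5) \emph{The limit $\hbar\to0$.} Now \eqref{powers} is an identity in $\hbar$, with $\bar p_i$ and $\bar q_i$ independent of $\hbar$. Operators in $\hbar\partial$ with coefficients regular at $\hbar=0$ reduce modulo $\hbar$ to the commutative domain $k(x)[\sigma]$. If $P_\hbar$ had a pole of order $\nu>0$ at $\hbar=0$, then $P_\hbar^\ell$ would have a pole of order $\ell\nu$, contrary to \eqref{powers}. The same holds for $Q_\hbar$.

So $p=\sum p_i(x,0)\sigma^i$ and $q=\sum q_i(x,0)\sigma^i$ are defined. By \eqref{powers} at $\hbar=0$, they reduce to $\bar\Gamma$. By \eqref{powers} at $\hbar=1$, the coefficients of $\bar\Gamma$ are polynomials in $x$. Hence those of $p$ and $q$ are polynomials too, and $(p,q)$ is the classical limit of $\phi$. This proves the first assertion.

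(6) \emph{The system.} Let $M$ and $C$ be the transposed matrices of $\hbar\nabla_\lambda$ and $\nabla_T$ in the basis $(\hbar\partial)^i\psi$, $i<m$. Then $M$ is rational in $\hbar$ and regular at $\hbar=0$. Its value $M_0$ there is the transpose of multiplication by $q$ on $\CC(x)[\sigma]$, viewed over $\CC(x)[\lambda]$ with $\lambda=p$. Integrability reads
\begin{equation}\label{flat}
\partial_\lambda C-T[M,C]=\partial_T(TM).
\end{equation}
This is a system of linear equations over $\CC(x,\hbar)$ for the coefficients of $C$ in $\lambda$. It has a solution over a larger field, so we may take $C$ over $\CC(x,\hbar)$.

Write $C=\hbar^{-\nu}(C_0+O(\hbar))$ with $\nu\geq0$. By \eqref{flat}, $C_0$ commutes with $M_0$. Since $t_1\neq0$, the element $q$ generates $\CC(x,\sigma)$ over $\CC(x,\lambda)$. So $C_0$ is the transpose of multiplication by some $h\in\CC(x,\sigma)$.

Multiply \eqref{flat} by $M^j$ and take traces. The commutator disappears, and $\partial_T(TM)=M_0+O(\hbar)$. If $\nu>0$, we get $\tr(q^j\,dh/d\lambda)=0$ for all $j$, so $h\in\CC(x)$. Subtracting the scalar $\hbar^{-\nu}h$ from $C$ then lowers $\nu$ and preserves \eqref{flat}. When $\nu=0$, the same traces give $dh/d\lambda=q$. After subtracting one more scalar, $h=S$.
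\end{proof}

\begin{thm}[on the tightness of the classical limit]\label{limit}
Let $\phi$ be normalized, with classical limit $(p,q)$, and let $\Gamma_x$ be the curve $\sigma\mapsto(p,q)(x,\sigma)$. Suppose that the front of $\Gamma_x$ is generic for general $x$. Then $\Gamma_x$ is tight whenever $t_1(x)\neq0$.
\end{thm}

\begin{proof}
These curves have constant type. By Lemma \ref{tight}(1), it is enough to treat one general $x$. Specialize the system of Theorem \ref{planck} at this value. Adding to $C$ a general scalar multiple of $1/T$, we may suppose that the monodromy at $T=\infty$ has no eigenvalue $1$.

The system has no singularity at finite $\lambda$. So its space $H$ of solutions for large positive $T$ is canonically the same for all $\lambda\in\CC$. Let $\Phi$ be the front of $\Gamma_x$. Over each $\lambda$ where $\Phi$ has $m$ distinct sheets, Remarks \ref{cited}(2) gives a representation on $H$ of the fundamental group of the punctured vertical line. It is locally constant in $\lambda$, so it is invariant under the braid monodromy of $\Phi$. By the Zariski--van Kampen theorem, it factors through $\pi_1(\CC^2\setminus\Phi)$.

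The two meridians at a cusp belong to a geometric basis. Their images satisfy $R_1R_2R_1=R_2R_1R_2$. They are different, because the lines $\operatorname{Im}(R_i-1)$ are different. So they do not commute, and the cusp is tight.
\end{proof}

\begin{lem}\label{index}
If $\phi$ has a classical limit $F$ of jacobian one, then the index of $\phi$ is the degree $[\CC(x,\sigma):\CC(p,q)]$ of $F$.
\end{lem}

\begin{proof}
Put $\mathcal D=\Frac\phi(A_1)$. The index $N$ is finite, because $A_1$ and $\phi(A_1)$ have the same Gelfand--Kirillov dimension \cite{BoK}. The subspace $A_1\mathcal D$ is then stable under left division by nonzero elements of $A_1$, so it is all of $\Frac A_1$. Choose a right basis $e_1=1,e_2,\dots,e_N$ in $A_1$.

Left multiplication by $x$ and $\partial$ is given by two matrices over $\mathcal D$. For almost all reductions their denominators stay nonzero. We get an $(A_1(k),\mathcal D_k)$-bimodule of right dimension $N$, where $\mathcal D_k=\Frac\phi(A_1(k))$. It is generated by $e_1$, and $e_1$ commutes with $P$ and $Q$.

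So it is a quotient of $A_1(k)\otimes_{\phi(A_1(k))}\mathcal D_k=\Frac A_1(k)$, which is a simple bimodule. Thus $N=[\Frac A_1(k):\mathcal D_k]$. Both skew fields have dimension $\ell^2$ over their centers. Hence $N=[k(x^\ell,\partial^\ell):k(P^\ell,Q^\ell)]$, which is the degree of $F$ for almost all reductions.
\end{proof}

\section{The Dixmier Conjecture in prime index}

\begin{thm}[the Index Theorem]\label{main}
Let $\phi=(P,Q)$ be an endomorphism of $A_1$ of index $N$.
\begin{enumerate}
\item If $\deg P/\deg Q=a/b$ in lowest terms, with $1<a<b$, then $a$ divides $N$ and $N\geq2a$.
\item If $\phi$ is not an automorphism, then $N$ is a composite number.
\end{enumerate}
\end{thm}

\begin{proof}
(1) \emph{Choice of coordinates.} Affine symplectic substitutions and a scaling $(P,Q)\mapsto(cP,c^{-1}Q)$ normalize $\phi$. So $\phi$ has a classical limit $F$, by Theorem \ref{planck} and Notations \ref{weyl}(4). After a linear substitution, $P$ and $Q$ contain the monomials $x^{\deg P}$ and $x^{\deg Q}$.

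Now substitute $x\mapsto x+f(\partial)$, where $f=\sigma^d+O(\sigma^{d-2})$ is general and $d$ is large. After scaling, the new endomorphism is normalized, with $m=d\deg P$ and $n=d\deg Q$. Its index is still $N$. Up to the scaling, its curve $\Gamma_x$ is $\sigma\mapsto F(x+f(\sigma),\sigma)$.

We check that the front of $\Gamma_x$ is generic for general $x$. There is a polynomial $h(x,\sigma)$ with $q\,dp=x\,d\sigma+dh$. So along the curve, $S$ is the value of $h$ plus a primitive of $x+f(\sigma)$. At up to three distinct points, we can prescribe independently the $2$-jets of $f$ and the integrals of $f$ between the points. Since $F$ is \'etale, the following configurations then impose the stated numbers of independent conditions:
\begin{itemize}
\item a degenerate cusp, two conditions at one point;
\item a tangency, or a cusp on another sheet, three conditions at two points;
\item a triple point, four conditions at three points.
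\end{itemize}
In each case there are more conditions than points, so none occurs for general $f$.

From now on $(p,q)$ is the classical limit of the new endomorphism. By Theorem \ref{limit}, $\Gamma_x$ is tight for all large $x$. With $\xi=1/x$, the pair $(p,q)$ is a germ with $e=-1$.

(2) \emph{The index as a number of poles.} Fix a general $\lambda\in\CC$. By Lemma \ref{index}, $N$ is the degree of the function $q$ on the curve $p=\lambda$. Since $p$ is monic in $\sigma$, all poles of $q$ on this curve lie over $x=\infty$. Therefore
\begin{equation}\label{count}
N=\sum_{\sigma_i}\max\bigl(0,-v(q(\sigma_i))\bigr),
\end{equation}
where $\sigma_i$ runs over the roots of $p-\lambda$ in $\FF$.

(3) \emph{The discs.} Let $\sigma_i$ be a root with $v(q(\sigma_i))<0$. Apply Lemma \ref{forms} with the center $\sigma_i$ and the constant $\lambda$. The function $u$ increases to $+\infty$, while $w\leq v(q(\sigma_i))<0$ everywhere. As long as $u<0$ and $u+w<r-1$, we have $w=(b/a)u$. So the first equality $u+w=r-1$ occurs at some $r_1$ with $u(r_1)<0$.

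By Lemma \ref{forms}(3), the leading forms at $r_1$ are a Davenport--Stothers pair $(\hat p,\hat q)$ of degrees $(aj,bj)$ for an integer $j\geq1$. This pair is tight by Lemma \ref{zoom}. So $j\geq2$, by Lemma \ref{tight}(3).

The disc $B=\{\sigma\in\FF:\ v(\sigma-\sigma_i)\geq r_1\}$ contains $aj$ roots of $p-\lambda$. Since $\hat p$ and $\hat q$ are coprime, $q$ has valuation $w=w(r_1)$ at each of them. Each of these roots leads to the same disc $B$. So the discs partition the roots that contribute to \eqref{count}.

(4) \emph{The monodromy.} The automorphism $\gamma:\xi^\alpha\mapsto e^{2\pi i\alpha}\xi^\alpha$ of $\FF$ permutes the discs. Let $\nu$ be the length of the orbit of $B$. This orbit contributes $aj\cdot\nu|w|$ to \eqref{count}. We claim that $\nu w$ is an integer.

Take as a new center the mean of the roots in $B$. This only translates $y$. The new center is fixed by $\gamma^\nu$. So, with $u=u(r_1)$, the monomial $y^i$ can occur in $\hat p$ only if $\nu(u-ir_1)\in\ZZ$, and in $\hat q$ only if $\nu(w-ir_1)\in\ZZ$.

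Suppose that $\nu w\notin\ZZ$. Then $\hat q(0)=0$. The Davenport--Stothers relation gives $\hat p(0)\neq0$ and $\hat q'(0)\neq0$. So $\nu u$ and $\nu(w-r_1)$ are integers. The root of unity $\zeta=e^{2\pi i\nu r_1}$ is then different from $1$, and
$$\hat p(\zeta y)=\hat p(y),\qquad\hat q(\zeta y)=\zeta\hat q(y).$$
As $a<b$, this contradicts Theorem \ref{sym}.

Hence each orbit contributes a positive multiple of $aj$, with $j\geq2$. There is at least one orbit, because $N\geq1$. This proves the first assertion.

(5) Suppose that $\phi$ is not an automorphism. Among the pairs with commutator one that generate $\phi(A_1)$, choose $(P,Q)$ with $\deg P+\deg Q$ minimal. Replacing it by $(Q,-P)$ if necessary, we have $1\leq\deg P\leq\deg Q$. The index is unchanged.

The degrees are not both $1$, since the pair does not generate $A_1$. So the top homogeneous forms of $P$ and $Q$ have zero jacobian. If $\deg P$ divided $\deg Q$, the top form of $Q$ would be a multiple of a power of that of $P$. Subtracting from $Q$ that multiple of that power of $P$ would contradict minimality. So $1<a<b$, and the first assertion shows that $N$ is composite.
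\end{proof}

\section{Epilogue on what remains of Dixmier's question}

\begin{enumerate}
\item Theorem \ref{limit} is the only restriction that the proof obtains on the classical limit beyond its jacobian. The conclusion on the degree therefore holds for any plane map with jacobian one whose curves $\Gamma_x$ are tight. We do not know whether all such maps have tight curves, so we claim nothing about the plane Jacobian Conjecture in prime degree.

\item The inequality $\deg p<\deg q$ in Theorem \ref{sym} is used twice: to keep $\kappa>1$, and to have the time $t_{n-m}$ at our disposal. The theorem says nothing about a pair such as
$$p=\sigma^4+\sigma,\qquad q=\sigma^6+\tfrac32\sigma^3+\tfrac38,$$
in which the polynomial of higher degree is the invariant one. According to \cite{KK}, the counterexamples of Kiselev and Maeda for the second Weyl algebra contain operators of orders $2d$ and $d(2d-1)$ and have index $2d$. These numbers fit the pattern of Theorem \ref{main} with $a=2$. They suggest that excluding composite indices will require an argument on how the discs of Section 6 fit together, and not only on each disc separately.
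\end{enumerate}

\end{document}
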